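\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{defin}[tm]{Definition}
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}

\title{A short proof of competitive exclusion\\
in a parabolic-ODE competition system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lou and Salako proved that, in a habitat with a sink, a sedentary
population excludes a randomly diffusing but otherwise identical
competitor. We give a short proof of their theorem. One linear
differential inequality takes the place of their induction along a
sequence of logistic steady states. When the growth rate is strictly
positive, the same inequality shows that every positive solution
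converges to a steady state in which both species are present.
\end{abstract}

\section{Introduction}

This note concerns the long time behavior of the competition system
\begin{equation}\label{main}
\begin{cases}
u_t=d\Delta u+u(a(x)-u-v) & x\in\Omega,\ t>0,\\
v_t=v(a(x)-u-v) & x\in\Omega,\ t>0,\\
\frac{\partial u}{\partial n}=0 & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x) & x\in\Omega.
\end{cases}
\end{equation}
Here the habitat $\Omega\subset\mathbb{R}^N$ is a smooth bounded domain
with outer normal $n$, and $d>0$. Two species, with densities $u$ and
$v$, share the growth rate $a\in C(\Ob)$. The first diffuses without
leaving the habitat, and the second does not move. A point where $a$ is
negative belongs to a sink.

If the second species also diffuses, at a rate smaller than $d$, one
obtains the model of Dockery et al.\ \cite{DHMP}. They proved that the
slower species wins when $a$ is non-constant and each species can
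survive alone; see also Hastings \cite{Hastings}. The limiting system
\eqref{main}, in which the equation for $v$ has no smoothing effect, was
studied by Lou and Salako \cite{LS}, and related hybrid systems by
Winkler and Lou \cite{WL}. For patch models with sinks, the advantage of
a sedentary population was established by Cantrell et al.\
\cite[Theorem 5]{CCLS}. Ni, Shi and Wang \cite[Theorem 3.1]{NSW} treated
an immobile competitor by Lyapunov functionals. They assume positive
growth rates and strictly weak competition, and the latter condition
fails for \eqref{main}.

Before stating the theorem we fix some notation. We write
$\|\cdot\|_\infty$ for the norm of $C(\Ob)$, $r_\pm=\max\{\pm r,0\}$ and
$a_{\min}=\min_{\Ob}a$. Let $A=d\Delta$ with domain
\[
{\rm Dom}(A)=\Big\{w\in\bigcap_{p>N}W^{2,p}(\Omega)\ :\
\Delta w\in C(\Ob),\ \tfrac{\partial w}{\partial n}=0
\text{ on }\partial\Omega\Big\}.
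\]

\begin{defin}
A global classical solution of \eqref{main} is a pair of functions
$u,v\in C([0,\infty):C(\Ob))\cap C^1((0,\infty):C(\Ob))$, with
$u(\cdot,t)\in{\rm Dom}(A)$ for $t>0$, that satisfies \eqref{main}.
\end{defin}

By elliptic estimates, such a solution also has
$u\in C((0,\infty):W^{2,p}(\Omega))$ for all $p>N$, as required in
\cite{LS}. Global existence is standard (cf.\
\cite[Proposition 1.2]{LS}), and we use it in the following form.

\begin{prop}\label{prop:exist}
For non-negative $u_0,v_0\in C(\Ob)$ there is exactly one global
classical solution of \eqref{main}. It satisfies
\begin{equation}\label{bound}
0\le u,v\le M:=\max\{\|a\|_\infty,\|u_0\|_\infty,\|v_0\|_\infty\}.
\end{equation}
\end{prop}

Our purpose is to give a new proof of the main result of Lou and Salako.

\begin{tm}[{\cite[Theorem 1.3]{LS}}]\label{tm:main}
Suppose that $a_{\min}\le0$. If $u_0,v_0\in C(\Ob)$ are non-negative and
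\begin{equation}\label{init}
\{x\in\Ob : v_0(x)=0\}\subset\{x\in\Ob : a(x)\le0\},
\end{equation}
then
\[
\lim_{t\to\infty}(u(x,t),v(x,t))=(0,a_+(x))
\quad\text{uniformly in }x\in\Ob.
\]
\end{tm}

The statement in \cite{LS} assumes that $a$ is H\"older continuous, and
asserts uniform convergence for $u$ and pointwise convergence for $v$.

The proof in \cite{LS}, the only one known to us, rests on a feedback:
an upper bound for $u$ gives a lower bound for $v$, which improves the
upper bound for $u$. It constructs a decreasing sequence $u_j^*$, where
$u_{j+1}^*$ is the attracting steady state of the diffusive logistic
equation with growth rate $a-[a-u_j^*]_+$. It identifies the limit by
elliptic estimates, and compares the solution with each $u_j^*$ by
perturbation and induction.

We keep this feedback, but apply it only once, at the constant level
\begin{equation}\label{m}
m:=\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty .
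\end{equation}
Biologically, the sedentary species eventually uses up all resources
above the level $m$. A diffusing population of density $m>0$ then grows
nowhere and declines where $a<m$. Diffusion spreads this loss over the
whole habitat, which is incompatible with \eqref{m}. The proof needs no
steady states, eigenvalues, Lyapunov functionals or compactness of
orbits. Working with an upper limit instead of iterating is a familiar
device, used for instance in the fluctuation method \cite{TZ}.

Section \ref{sec:pos}, which is not needed for Theorem \ref{tm:main},
applies the same estimate to the case $a_{\min}>0$.

\section{Preliminaries}

This section collects standard facts on the heat equation and the
logistic ODE.

The operator $A$ generates an analytic $C_0$-semigroup $S(t)$ on
$C(\Ob)$, and $S(t)$ is compact for $t>0$. It preserves constants and,
by the strong maximum principle and the Hopf lemma, it is strongly
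positive:
\begin{equation}\label{pos}
S(t)1=1,\qquad
S(t)w>0\ \text{ on }\Ob\quad\text{if }t>0,\ w\ge0,\ w\not\equiv0.
\end{equation}
See \cite{Stewart} and \cite[Chapter 7]{Smith}. If
$\lambda\in\mathbb{R}$, $f$ is continuous, and $z$ solves
$z_t-Az+\lambda z=f$, then
\begin{equation}\label{voc}
z(\cdot,t+s)=e^{-\lambda s}S(s)z(\cdot,t)
+\int_0^s e^{-\lambda r}S(r)f(\cdot,t+s-r)\,dr .
\end{equation}
We also use the weak maximum principle: if $z_t-Az+bz\ge0$ with $b$
bounded, and $z(\cdot,0)\ge0$, then $z\ge0$. (Indeed, \eqref{voc} with
$\lambda=\sup|b|$ gives
$\|z_-(t)\|_\infty\le2\lambda\int_0^t\|z_-(r)\|_\infty dr$, and
Gronwall's inequality applies.)

\begin{lem}\label{lem:ode}
Let $\beta,\ep>0$, and let $y\ge0$ solve $y'=y(b-y)$ on $[t_0,t]$, where
$b$ is a continuous function.
\begin{itemize}
\item[\rm(i)] If $b\ge\beta+\ep$, then
$y(t)\ge\min\{\beta,\,y(t_0)e^{\ep(t-t_0)}\}$.
\item[\rm(ii)] If $b\le\beta-\ep$, then
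$y(t)\le\max\{\beta,\,y(t_0)e^{-\ep(t-t_0)}\}$.
\end{itemize}
\end{lem}

\begin{proof}
In case (i), $y'\ge\ep y$ whenever $y\le\beta$. In particular, $y$ cannot
cross the level $\beta$ downward. So either $y(t)\ge\beta$, or
$y'\ge\ep y$ on all of $[t_0,t]$. Case (ii) is symmetric, with
$y'\le-\ep y$ whenever $y\ge\beta$.
\end{proof}

\section{Proof of Proposition \ref{prop:exist}}

We include the routine argument for completeness.

\begin{proof}[Proof of Proposition {\rm\ref{prop:exist}}]
The linear part $(u,v)\mapsto(Au,0)$ generates an analytic semigroup on
$C(\Ob)^2$, and the reaction terms are Lipschitz on bounded sets. Any
semilinear equation with these two properties has a unique maximal
classical solution, which is global if it stays bounded
\cite[Sections 3.3 and 3.5]{Henry}. It therefore suffices to check
\eqref{bound} on the interval of existence. The second equation gives
\begin{equation}\label{v}
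v(x,t)=v_0(x)\exp\int_0^t\big(a(x)-u(x,s)-v(x,s)\big)\,ds\ \ge0 .
\end{equation}
The weak maximum principle gives $u\ge0$. It also gives $u\le M$, since
$z=M-u$ satisfies $z_t-Az+uz=u(M+v-a)\ge0$. Finally $v\le M$, because
$v_t\le0$ whenever $v\ge M$.
\end{proof}

\section{Proof of Theorem \ref{tm:main}}\label{sec:main}

In this section $(u,v)$ is a solution whose initial data are
non-negative and satisfy \eqref{init}, and $m\in[0,M]$ is given by
\eqref{m}. The two lemmas make no assumption on the sign of $a_{\min}$.
We begin with the lower bound for $v$, a version for constant levels of
\cite[Lemma 4.1 and Theorem 4.3]{LS}.

\begin{lem}\label{lem:v}
For every $k>m$ there is $T>0$ such that
\[
u\le k\quad\text{and}\quad v\ge a-k
\qquad\text{on }\Ob\times[T,\infty).
\]
\end{lem}

\begin{proof}
Let $\ep=(k-m)/2$, and choose $t_0>0$ with $u\le k-\ep$ for $t\ge t_0$.
Since $k>0$, \eqref{init} and \eqref{v} give $\sigma>0$ such that
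$v(\cdot,t_0)\ge\sigma$ on the compact set $\{a\ge k\}$. Where $a(x)>k$,
Lemma \ref{lem:ode}(i) with $b=a(x)-u(x,\cdot)$ yields
\[
v(x,t)\ge\min\{a(x)-k,\ \sigma e^{\ep(t-t_0)}\},\qquad t\ge t_0 .
\]
The minimum equals $a(x)-k$ as soon as $\sigma e^{\ep(t-t_0)}\ge M$.
Where $a(x)\le k$, the bound follows from $v\ge0$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:key}
Either $m=0$ or $m\le a_{\min}$.
\end{lem}

\begin{proof}
Set $h=[m-a]_+$, so that $0\le h\le2M$. Take $k>m$ and $T$ as in Lemma
\ref{lem:v}, and let $z=k-u$. For $t\ge T$ we have $z\ge0$. We also have
$k+v-a\ge h$, because $k+v-a$ is non-negative by Lemma \ref{lem:v} and
is larger than $m-a$. Hence, for $t\ge T$,
\begin{equation}\label{key}
z_t-Az+3Mz=u\,(k+v-a)+z\,(3M-u)\ \ge\ (u+z)h\ \ge\ mh .
\end{equation}
By \eqref{pos} and \eqref{voc}, it follows that
\[
k-u(\cdot,t+1)\ge m\delta\quad\text{for }t\ge T,
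\qquad\text{where }\
\delta:=\min_{\Ob}\int_0^1e^{-3Mr}S(r)h\,dr\ge0 .
\]
Therefore $m\le k-m\delta$. Since $\delta$ does not depend on $k$,
letting $k\downarrow m$ gives $m\delta=0$. By \eqref{pos}, $\delta=0$
only if $h\equiv0$, that is, only if $m\le a_{\min}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{tm:main}}]
Since $a_{\min}\le0$, Lemma \ref{lem:key} gives $m=0$, so $u\to0$
uniformly. Let $\ep>0$. Apply Lemma \ref{lem:v} with $k=\ep$, and Lemma
\ref{lem:ode}(ii) with $\beta=a_+(x)+\ep$ and $t_0=0$. As $u,v\ge0$, we
obtain
\[
a_+-\ep\le v(\cdot,t)\le\max\{a_++\ep,\ Me^{-\ep t}\}
\quad\text{on }\Ob
\]
for all large $t$. Thus $v\to a_+$ uniformly.
\end{proof}

\section{Dynamics of \eqref{main} when $a_{\min}>0$}\label{sec:pos}

When $a_{\min}>0$, the pairs $(c,a-c)$ with $0\le c\le a_{\min}$ are
steady states of \eqref{main}. Lou and Salako proved that
$m\le a_{\min}$, and obtained convergence when $u_0\ge a_{\min}$ and
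$v_0\le a-a_{\min}$, assuming in both results that $v_0>0$ on
$\{a>a_{\min}\}$ \cite[Theorems 5.1 and 5.5]{LS}. Inequality \eqref{key}
yields convergence for all positive initial data.

\begin{tm}\label{tm:pos}
Suppose that $a_{\min}>0$, that $u_0\ge0$ is not identically zero, and
that $v_0>0$ on $\Ob$. Then $0<m\le a_{\min}$, and $(u,v)\to(m,a-m)$
uniformly on $\Ob$ as $t\to\infty$.
\end{tm}

\begin{proof}
Condition \eqref{init} holds, so $m\le a_{\min}$ by Lemma \ref{lem:key}.
To see that $m>0$ we use the functional of \cite[Lemma 5.2]{LS}. Since
$u_t-Au+3Mu\ge0$, \eqref{pos} and \eqref{voc} give $u>0$ on $\Ob$ for
$t>0$, and then
\[
\frac{d}{dt}\int_\Omega\ln\frac vu\,dx
=-d\int_\Omega\frac{\Delta u}{u}\,dx
=-d\int_\Omega\frac{|\nabla u|^2}{u^2}\,dx\le0 .
\]
If $m$ were zero, Lemma \ref{lem:v} would give $v/u\to\infty$ uniformly,
contradicting this monotonicity.

Now fix $\ep\in(0,m/2)$ and $L>0$ with $Me^{-\ep L}\le\ep$. Choose times
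$t_j\ge L+2$ with $t_j\to\infty$ and $\|u(\cdot,t_j)\|_\infty\to m$. We
claim that, for some $j$,
\begin{equation}\label{claim}
u\ge m-\ep\quad\text{on }\Ob\times[t_j-L-1,\,t_j-1].
\end{equation}
Otherwise there are $s_j\in[1,L+1]$ with
$\min_{\Ob}u(\cdot,t_j-s_j)<m-\ep$. The set $\{u(\cdot,t):t\ge1\}$ is
precompact in $C(\Ob)$, because for $0<r\le1$ the operator $S(r)$ is
compact and $\|u(\cdot,t)-S(r)u(\cdot,t-r)\|_\infty\le3M^2r$. So, along
a subsequence, $s_j\to s\ge1$ and $u(\cdot,t_j-s_j)\to w$, where
$w\le m$ and $w\not\equiv m$. For $k>m$ and large $j$, \eqref{key} and
\eqref{voc} give
\[
k-u(\cdot,t_j)\ge e^{-3Ms_j}S(s_j)\big(k-u(\cdot,t_j-s_j)\big).
\]
Take minima over $\Ob$, let $j\to\infty$, and then let $k\downarrow m$.
The result is $0\ge\min_{\Ob}S(s)(m-w)$, which contradicts \eqref{pos}.
This proves \eqref{claim}.

For $j$ as in \eqref{claim}, put $\tau=t_j-1$, $c=m-2\ep$, $p=u-c$ and
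$q=a-c-v$. By \eqref{claim} and Lemma \ref{lem:ode}(ii) with
$\beta=a(x)-c\ge2\ep$, both $p$ and $q$ are non-negative at time $\tau$.
They satisfy
\[
p_t-Ap+Mp=(M-u)p+uq,\qquad q_t+Mq=vp+(M-v)q .
\]
Both right-hand sides are at least $-M\rho(t)$, where
$\rho=\max\{\|p_-\|_\infty,\|q_-\|_\infty\}$. Variation of constants
gives $\rho(t)\le M\int_\tau^t\rho(r)\,dr$, so $\rho=0$ for $t\ge\tau$.
In other words, $u\ge m-2\ep$ and $v\le a-m+2\ep$ for $t\ge\tau$. Lemma
\ref{lem:v} with $k=m+\ep$ supplies the opposite bounds, and $\ep$ is
arbitrarily small.
\end{proof}

We close with two comments on Section \ref{sec:main}. First, condition
\eqref{init} was used only to ensure that $v_0>0$ on $\{a\ge k\}$. If
$a_{\min}>0$ and $v_0$ is merely positive on $\{a>a_{\min}\}$, the proof
of Lemma \ref{lem:key} therefore still rules out $m>a_{\min}$, and Lemma
\ref{lem:v} holds for all $k>a_{\min}$. This recovers
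\cite[Theorem 5.1]{LS}. Second, the Laplacian entered only through
\eqref{pos} and \eqref{voc}. The same proof thus gives Theorem
\ref{tm:main} for other modes of dispersal with these properties, such
as $Au(x)=\int_\Omega J(x,y)(u(y)-u(x))\,dy$ with $J$ continuous and
positive on $\Ob\times\Ob$.

\end{document}
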